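# Closed Reeb orbits near a Zoll form: a finite-dimensional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalljohann proved that a $C^0$-small, $C^1$-bounded conformal perturbation of a Zoll contact form has a closed Reeb orbit meeting the perturbed region. We give a short proof using only ordinary differential equations and a mod 2 intersection number in finite dimensions. The proof also shows that the $C^1$ bound is unnecessary.

## 1. Results

Let $(\Sigma,\alpha)$ be a Zoll contact manifold. That is, $\Sigma$ is closed and connected, $\dim\Sigma\ge3$, and all Reeb orbits are closed with the same minimal period. We rescale $\alpha$ so that this period is $1$. Periods below need not be minimal.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that, for every $f\in C^\infty(\Sigma)$ with $\max|f|\le\delta$, the Reeb flow of $e^f\alpha$ has at least one of the following properties.*

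*(i) Two different numbers in $[1-\varepsilon,1+\varepsilon]$ are periods of closed orbits.*

*(ii) Every point of $\Sigma$ lies on a closed orbit with a period in $[1-\varepsilon,1+\varepsilon]$.*

As in [S], a set $D\subset\Sigma$ has *tame boundary* if $\Sigma\setminus D\subset\overline{\operatorname{int}(\Sigma\setminus D)}$.

**Corollary 2.** *Let $\varepsilon,\delta,f$ be as in Theorem 1. If $D\neq\varnothing$ has tame boundary and $f=0$ on $\Sigma\setminus D$, then $e^f\alpha$ has a closed Reeb orbit that meets $D$ and has a period in $[1-\varepsilon,1+\varepsilon]$.*

*Proof.* Case (ii) is immediate. By tameness, both $f$ and $df$ vanish on $\Sigma\setminus D$. So a closed orbit that misses $D$ is a Reeb orbit of $\alpha$, and its periods are integers. In case (i), one of the two periods is not an integer. ∎

### Previous results

The main theorem of Stalljohann [S, Theorem B], together with the period estimate in the remark following it, is Corollary 2 with $f$ restricted to a $C^1$-bounded set on which $\delta$ may depend. The proof in [S] is the only one I know of. It passes through an existence theorem for Rabinowitz–Floer cylinders [S, Theorem D]. That requires Lagrange multiplier bounds, Gromov and SFT-type compactness, Morse–Bott exponential decay, weighted Fredholm theory and an abstract perturbation theorem.

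Earlier, Kerman [K] and Albers–Gutt–Hein [AGH] used Floer theory to prove existence and multiplicity of closed orbits when $\max e^f<2\min e^f$. Their statements do not locate the orbits. For perturbations that are small together with their derivatives, finite-dimensional methods go back to Weinstein; see [AB].

### What is new

The proof below uses no holomorphic curves, partial differential equations or function spaces. We bypass Theorem D of [S], and neither use nor reprove it. Our $\delta$ depends only on $(\Sigma,\alpha)$ and $\varepsilon$.

The other theorems of [S] on periodic orbits also follow, without their $C^1$ bounds:

- **Multiplicity (Theorem C).** If there is only one closed orbit, then (ii) fails. By (i), its minimal period is at most $2\varepsilon$.
- **Electromagnetic flows (Theorems A and A′).** The perturbed energy level is a bundle of ellipsoids $C^0$-close to the unperturbed cosphere bundle. It is therefore the radial graph of $e^f$, where $f$ is $C^0$-small and vanishes over the unperturbed region. Corollary 2 applies.

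### The idea

We replace loops by polygons with $N$ short edges. A good discrete action needs a splitting into positions and momenta, which need not exist globally, so each vertex carries its own unitary frame. We decrease the action by moving the vertices and parallel transporting the frames.

The key fact is Lemma 7: stretching an edge, or twisting adjacent frames apart, costs an amount of action independent of $N$. A $C^0$-small perturbation cannot supply that amount. This estimate replaces all the compactness theory.

Discretizing the action goes back to Chaperon [C]. Passing to a frame bundle to obtain a polarization is a familiar device, used for example in [NS]. The count in Section 5 is a finite-dimensional form of homotopy stretching [AH]. Its point constraint and the resulting dichotomy follow [S]. Hamiltonians with plateaus, as in Section 2, are standard [HZ].

## 2. Reduction to a Hamiltonian statement

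Let $W=(0,\infty)\times\Sigma$, with first coordinate $r$, and put $\lambda=r\alpha$ and $\omega=d\lambda$. Our conventions for Hamiltonian vector fields and for the action are
$$\iota_{X_H}\omega=-dH,\qquad \mathcal A_H(\gamma)=\int_\gamma\lambda-\int_0^1H(t,\gamma(t))\,dt .$$
The function $r$ generates the Reeb flow $\phi^t$ of $\alpha$, which is a free action of $\mathbb R/\mathbb Z$ on $W$. Put
$$H^0=\tfrac12(r-1)^2 .$$

**Proposition 3.** *There is $\eta_0>0$ with the following property. Let $H:\mathbb R/\mathbb Z\times W\to\mathbb R$ be smooth, with $|H-H^0|\le\eta\le\eta_0$, and with $X_H=X_{H^0}$ wherever $|r-1|\ge\frac14$. Consider the 1-periodic orbits of $H$ with action in $[-\eta,\eta]$. Either two of them have different actions, or for every $z\in\Sigma$ one of them starts on the ray $(0,\infty)\times\{z\}$.*

*Proof of Theorem 1 from Proposition 3.* We may assume $\varepsilon\le\frac18$. Take $\delta$ much smaller than $\varepsilon^2$. All constants implicit in $O(\delta)$ are absolute. Let $I_\pm$ be the closed intervals of radius $4\delta$ about $1\pm\varepsilon$. Choose a smooth $h:(0,\infty)\to\mathbb R$ with $h(1)=\frac12$ such that:

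- $0\le h'(\sigma)\le\sigma$ everywhere, and $h'(\sigma)=\sigma$ outside $I_-\cup I_+$;
- $h'=0$ within distance $2\delta$ of $1\pm\varepsilon$;
- on $[1+\varepsilon-4\delta,\,1+\varepsilon+2\delta]$, the function $h'$ takes each value in $(0,\,1+\varepsilon-4\delta)$ only once.

Then $h(\sigma)=\frac12\sigma^2+O(\delta)$. On $W$ define $G=h(\sigma)$, where
$$\sigma=\begin{cases}re^{-f}&\text{in the inner region }|r-1|\le\varepsilon,\\ r&\text{in the outer region }|r-1|>\varepsilon.\end{cases}$$
The function $G$ is smooth, because it is locally constant near $r=1\pm\varepsilon$. It satisfies $G=\frac12r^2+O(\delta)$, and $dG=r\,dr$ for $|r-1|\ge\frac14$. Hence
$$H(t,\cdot)=(G-r+\tfrac12)\circ\phi^t$$
satisfies the hypotheses of Proposition 3 with $\eta=O(\delta)$. If $\gamma$ is a 1-periodic orbit of $H$, then $t\mapsto\phi^t(\gamma(t))$ is a 1-periodic orbit of $G$ with the same starting point and with action $\mathcal A_H(\gamma)+\frac12$.

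In the inner region $\lambda=\sigma\, e^f\alpha$, and in the outer region $\lambda=\sigma\alpha$. So $\sigma$ is constant along a 1-periodic orbit of $G$. The orbit projects to a Reeb orbit of $e^f\alpha$ or of $\alpha$, respectively, traversed with speed $\tau=h'(\sigma)$. Its action is $\sigma\tau-h(\sigma)$. If this action is within $\eta$ of $\frac12$, then
$$\sigma\tau=\tfrac12(1+\sigma^2)+O(\delta).$$
In particular $\tau>0$, so $\tau$ is a period of the Reeb orbit. There are three cases.

1. If $\sigma\notin I_-\cup I_+$, then $\tau=\sigma=1+O(\delta)$, and so the orbit is inner.
2. The case $\sigma\in I_-$ is impossible, since $\tau\le\sigma$ gives $\sigma^2\ge1-O(\delta)$.
3. If $\sigma\in I_+$, then $\tau=1+\frac{\varepsilon^2}{2(1+\varepsilon)}+O(\delta)$. This is not an integer, so the orbit is inner. Thus $\sigma\le1+\varepsilon+2\delta$, and $\tau$ determines $\sigma$ by the last condition on $h$.

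The ranges of $\tau$ in cases 1 and 3 are disjoint and lie in $[1-\varepsilon,1+\varepsilon]$. So every orbit considered in Proposition 3 gives a closed Reeb orbit of $e^f\alpha$ with period in this interval, and the period determines the action. The two alternatives of the proposition therefore give (i) and (ii). ∎

The rest of the paper proves Proposition 3. Constants written $C$, or implicit in $O(\cdot)$, depend only on $(\Sigma,\alpha)$ and the geometric choices below. Constants written $C_H$ may also depend on $H$. **Neither kind depends on $N$**, and $N$ is always taken large in terms of $H$. All estimates take place over the compact set $\{|r-1|\le\frac12\}$, which the flow of $H$ preserves.

## 3. The discrete action

### One edge

Let $\dim W=2n$. Write vectors of $\mathbb R^{2n}=\mathbb R^n\times\mathbb R^n$ as $v=(v',v'')$, and put $\omega_0(v,w)=v'\cdot w''-v''\cdot w'$.

Fix an $\omega$-compatible almost complex structure on $W$ and its Riemannian metric. Let $P\to W$ be the unitary frame bundle. A frame over $x$ is a linear isometry $p:\mathbb R^{2n}\to T_xW$ with $p^*\omega=\omega_0$.

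Fix a principal connection on $P$, and give $P$ the usual connection metric: horizontal spaces carry the metric of $W$, fibres carry a fixed bi-invariant metric, and the two are orthogonal. The fibres are then totally geodesic.

For nearby frames $p,q$ over $x,y$, define $e\in\mathbb R^{2n}$ and $\ell$ by
$$y=\exp_x(pe),\qquad \ell=\operatorname{dist}_P(p,q)\ge|e| .$$
With $c(t)=\exp_x(t\,pe)$ for $0\le t\le1$, define the action of the edge to be
$$S(p,q)=\int_c\lambda+\tfrac12\,e'\cdot e''.$$

**Lemma 4.** *Let $p,q$ move horizontally, with $\dot x=pv$, $\dot y=qw$ and $|v|,|w|\le1$. Then*
$$\dot S=\lambda(\dot y)-\lambda(\dot x)+w'\cdot e''-v''\cdot e'+O(\ell|e|),\qquad (\ell^2)^{\boldsymbol\cdot}=O(|e|).$$

*Proof.* Let $Y$ be the variation field of $c$. By Cartan's formula, the derivative of $\int_c\lambda$ is
$$\lambda(\dot y)-\lambda(\dot x)+\int_0^1\omega(Y,\partial_tc)\,dt.$$
Take components in the frame obtained by transporting $p$ horizontally along $c$. Then $\partial_tc=e+O(|e|^2)$. When $p=q$, we have $Y(t)=(1-t)v+tw$ and $\dot e=w-v$. By smooth dependence on $(p,q)$, these two identities hold in general up to $O(\ell)$. Hence, up to $O(\ell|e|)$,
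$$\begin{aligned}\dot S-\lambda(\dot y)+\lambda(\dot x)&=\tfrac12\omega_0(v+w,e)+\tfrac12(w-v)'\cdot e''+\tfrac12(w-v)''\cdot e'\\&=w'\cdot e''-v''\cdot e' .\end{aligned}$$

The derivative of $\ell^2$ is smooth in $(p,q)$. It vanishes when $x=y$, because the short geodesic from $p$ to $q$ is then vertical and so orthogonal to both velocities. It is therefore $O(|e|)$. ∎

### Polygons

A *polygon* is a point $\mathbf p=(p_i)_{i\in\mathbb Z/N}$ of $P^N$. Let $x_i$ be the base point of $p_i$, and let $e_i,\ell_i$ belong to the edge $(p_i,p_{i+1})$. Put
$$m=\max_i|r(x_i)-1|,\qquad K=\sum_i\ell_i^4+\max\big(m-\tfrac13,\,0\big),\qquad U=\{K<\rho\}.$$
Here $\rho\in(0,\frac16)$ is a small constant, independent of $H$ and $N$, which is fixed in the proof of Lemma 5. The set $U$ is open and relatively compact. On it $m<\frac12$ and $\ell_i\le\rho^{1/4}$, and Hölder's inequality gives
$$\frac1N\sum_i\ell_i\le N^{-1/4}.\tag{1}$$

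The *discrete action* is the smooth function
$$F:U\to\mathbb R,\qquad F(\mathbf p)=\sum_iS(p_i,p_{i+1})-\frac1N\sum_iH(i/N,x_i).$$
Define its horizontal gradient $g=(g_i)$, with $g_i\in\mathbb R^{2n}$, by requiring $\dot F=\sum g_i\cdot v_i$ whenever the frames move horizontally with $\dot x_i=p_iv_i$. Write $F^0,g^0$ for these objects when $H=H^0$. Note that $|F-F^0|\le\eta$. For sequences of vectors we always use the norm
$$\|g\|=\sum_i|g_i|.$$

Put $X_i=p_i^{-1}X_H(i/N,x_i)$. When we sum Lemma 4 over the edges, the $\lambda$ terms cancel, leaving
$$g_i=\Big(e_{i-1}''-\frac{X_i''}N,\ \ \frac{X_i'}N-e_i'\Big)+O\big(\ell_{i-1}|e_{i-1}|+\ell_i|e_i|\big).\tag{2}$$
Thus $g=0$ is essentially the symplectic Euler scheme.

Let $\Phi_i$ be the flow of $H$ from time $i/N$ to time $(i+1)/N$. We measure how far a polygon is from an orbit by
$$u_i=e_i-\frac{X_i}N,\qquad \Gamma=\sum_i\operatorname{dist}\big(x_{i+1},\Phi_i(x_i)\big).$$
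The Euler step $\exp_{x_i}(p_iX_i/N)$ is within $C|u_i|$ of $x_{i+1}$ and within $C_HN^{-2}$ of $\Phi_i(x_i)$. For $H=H^0$ we have $\Phi_i(x)=\phi^{(r(x)-1)/N}(x)$, and the second error is at most $CmN^{-2}$. Hence
$$\Gamma\le C\|u\|+\frac{C_H}N,\qquad\text{and}\qquad \Gamma\le C\|u\|+\frac{Cm}N\quad\text{if }H=H^0.\tag{3}$$

**Lemma 5.** *The following hold on $U$.*

*(a) $\|u\|\le4\|g\|+C_HN^{-1/4}$.*

*(b) $\|e\|+m\le C\|g^0\|$.*

*(c) $\|g\|\ge1/C$ wherever $m\ge\frac13$.*

*Proof.* Use (2) at $i$ to estimate $u_i'$, and at $i+1$ to estimate $u_i''$. Summing gives
$$\|u\|\le2\|g\|+\frac1N\sum_i|X_{i+1}-X_i|+C\sum_i\ell_i\Big(|u_i|+\frac{|X_i|}N\Big).$$
Fix $\rho$ so small that Lemma 4 applies to all edges, and that $C\ell_i\le\frac12$ in this inequality. Then
$$\|u\|\le4\|g\|+\frac CN\sum_i\big(|X_{i+1}-X_i|+\ell_i|X_i|\big).\tag{4}$$

(a) We have $|X_i|\le C_H$ and $|X_{i+1}-X_i|\le C_H(\ell_i+1/N)$. Insert these in (4) and use (1).

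(b) Take $H=H^0$, so that $X_H=(r-1)X_r$. Then
$$|X_i|\le Cm,\qquad |X_{i+1}-X_i|\le C(|e_i|+m\ell_i),\qquad \|e\|\le\|u\|+Cm.$$
For large $N$, (4) and (1) now give
$$\|u\|\le5\|g^0\|+CmN^{-1/4}.$$

Choose a vertex $x=x_j$ with $|r(x)-1|=m$. The flow maps of $H^0$ for times in $[0,1]$ are uniformly Lipschitz, and the time-one map sends $x$ to $\phi^{\pm m}(x)$. Telescoping once around the polygon therefore gives $\operatorname{dist}(x,\phi^{\pm m}(x))\le C\Gamma$.

Since the circle action is free, compactness gives $\operatorname{dist}(x,\phi^t(x))\ge|t|/C$ for $|t|\le\frac12$. By (3),
$$m\le C\Gamma\le C\|g^0\|+CmN^{-1/4}.$$
For large $N$ this bounds $m$ by $C\|g^0\|$. The same bound follows for $\|u\|$ and then for $\|e\|$.

(c) If all vertices have $|r-1|\ge\frac14$, then $g=g^0$ and (b) applies. Otherwise, follow the polygon from a vertex with $|r-1|\ge\frac13$ to the first vertex with $|r-1|<\frac14$. At each of these steps $r(\Phi_i(x_i))=r(x_i)$. So (3) and (a) give
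$$\tfrac1{12}\le C\Gamma\le C\|g\|+C_HN^{-1/4},$$
which proves (c) for large $N$. ∎

**Lemma 6.** *Take a sequence of polygons in $U$ with $N\to\infty$ and $\|g\|\to0$. Along a subsequence, $x_0\to\gamma(0)$ and $F\to\mathcal A_H(\gamma)$ for some 1-periodic orbit $\gamma$ of $H$.*

*Proof.* By Lemma 5(a) and (3), $\|u\|\to0$ and $\Gamma\to0$. Pass to a subsequence along which $x_0$ converges, and let $\gamma$ be the trajectory of $H$ starting at the limit. Telescoping gives
$$\operatorname{dist}(x_i,\gamma(i/N))\le C_H\big(\Gamma+\operatorname{dist}(x_0,\gamma(0))\big)\longrightarrow0\qquad(0\le i\le N).$$
Since $x_N=x_0$, the trajectory closes up. Finally,
$$S(p_i,p_{i+1})=\lambda(p_ie_i)+O(|e_i|^2)=\tfrac1N\lambda\big(X_H(i/N,x_i)\big)+O\big(|u_i|+C_HN^{-2}\big).$$
So $F$ differs by $o(1)$ from a Riemann sum for $\mathcal A_H(\gamma)$. ∎

## 4. Leaving $U$ costs a fixed amount of action

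**Lemma 7.** *There is a continuous flow $\psi_s$ on $U$, along which $F$ is non-increasing, with the following properties.*

*(a) Wherever $K\le\rho/2$, we have $|\dot x_i|\le\|g\|$ and $\dot F\le-\frac12\|g\|^2$.*

*(b) For all $\mathbf p\in U$ and $s\ge0$,*
$$K(\psi_s\mathbf p)\le K(\mathbf p)+C\big(F(\mathbf p)-F(\psi_s\mathbf p)\big)+C_H\,sN^{-1/2}.$$
*For the flow $\psi^0_s$ belonging to $H^0$, the last term can be omitted.*

*Proof.* Move the frames horizontally with $\dot x_i=p_iv_i$, where
$$v_i=-\frac{\|g\|\,g_i}{|g_i|+\|g\|/N},$$
and $v=0$ when $g=0$. The map $g\mapsto v$ is homogeneous of degree one and locally Lipschitz away from $0$, so it is Lipschitz. Clearly $|v_i|\le\|g\|$. The denominators sum to $2\|g\|$, so Cauchy–Schwarz gives
$$-\dot F=\|g\|\sum_i\frac{|g_i|^2}{|g_i|+\|g\|/N}\ge\tfrac12\|g\|^2 .$$

By Lemma 4, Lemma 5(a) and (1),
$$\begin{aligned}\frac d{ds}\sum_i\ell_i^4&\le C\|g\|\sum_i\ell_i^2|e_i|\le C\|g\|\Big(\|u\|+\frac{C_H}N\sum_i\ell_i\Big)\\&\le C\|g\|\big(\|g\|+C_HN^{-1/4}\big)\le C\|g\|^2+C_HN^{-1/2}.\end{aligned}$$
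For $H=H^0$, we instead bound the same derivative by $C\|g^0\|\|e\|\le C\|g^0\|^2$, using Lemma 5(b).

The other summand of $K$ is Lipschitz in $s$ and vanishes where $m<\frac13$. Where $m\ge\frac13$, its derivative is at most $C\|g\|$, which is at most $C\|g\|^2$ by Lemma 5(c). Altogether,
$$\dot K\le-C\dot F+C_HN^{-1/2}$$
for almost every $s$, without the last term if $H=H^0$.

Now multiply the vector field by $\chi(K)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,\rho/2]$ and $\chi=0$ on $[3\rho/4,\infty)$. This preserves the last inequality. The new field is Lipschitz with compact support in $U$, so it has a complete flow. Integrating gives (b). ∎

## 5. A long trajectory through a given ray

**Lemma 8.** *There is $\eta_0>0$, independent of $H$ and $N$, with the following property. Let $\eta\le\eta_0$ and $z\in\Sigma$, let $N$ be large, and put $T=N^{1/4}$. Then $\psi$ has a trajectory $\mathbf p(s)$, $-T\le s\le T$, along which $K\le\rho/4$ and $|F|\le\eta$, and whose vertex $x_0$ lies on $(0,\infty)\times\{z\}$ at time $0$.*

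*Proof.* Throughout this proof $N$ is fixed.

**Step 1: two disc bundles.** Let $Z=\{e=0,\ m=0\}\subset U$. This is the submanifold of polygons whose frames all lie over a single point of $\{1\}\times\Sigma$.

On $Z$ we have $F^0=0$, and $g^0=0$ by (2). The vertical directions are tangent to $Z$, so $Z$ consists of critical points of $F^0$. By Lemma 5(b), the distance to $Z$ is locally bounded by a multiple of $|dF^0|$. Hence the kernel of the Hessian of $F^0$ is exactly $TZ$. Its negative and positive eigenspaces give a splitting into subbundles,
$$TU|_Z=TZ\oplus E^-\oplus E^+ .$$

Let $Q$ be the closed connected manifold of frames over $\{1\}\times\Sigma$. Embed it in $Z$ by $p\mapsto(p,\dots,p)$, and note that $K=0$ on $Q$. Let $Z_1$ be the component of $Z\cap\{K<\rho/2\}$ containing $Q$. Its closure in $Z$ is compact.

Under the exponential map of $P^N$, let $B^-$ be the image of a closed disc bundle in $E^-|_Q$, and let $B^+$ be the image of an open disc bundle in $E^+|_{Z_1}$. Put $\partial B^+=\overline{B^+}\setminus B^+$. For a small radius, the tubular neighbourhood theorem and Taylor's formula give the following, for some $\mu>0$. The radius and $\mu$ may depend on $N$.

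- $B^-$ and $B^+$ are submanifolds that meet transversally, exactly along $Q$.
- On $B^-$ we have $F^0\le0$ and $K\le\rho/8$. On $\partial B^-$ we have $F^0\le-\mu$.
- On $\overline{B^+}$ we have $F^0\ge0$. At each point of $\partial B^+$, either $F^0\ge\mu$ or $K>\rho/4$.

**Step 2: paths from $B^-$ to $\overline{B^+}$.** For $y_0\in B^-$, $a\ge0$ and $0\le b\le T$, consider the path made of three flow segments with endpoints
$$y_0,\qquad y_1=\psi^0_a(y_0),\qquad y_2=\psi_{2b}(y_1),\qquad y_3=\psi^0_a(y_2).$$
Suppose that $y_3\in\overline{B^+}$. Then $F^0(y_1)\le F^0(y_0)\le0$ and $F^0(y_2)\ge F^0(y_3)\ge0$. Since $|F-F^0|\le\eta$, it follows that $|F|\le\eta$ on the middle segment. Moreover, the three non-negative drops in action satisfy
$$\big[F^0(y_0)-F^0(y_1)\big]+\big[F(y_1)-F(y_2)\big]+\big[F^0(y_2)-F^0(y_3)\big]\le2\eta.\tag{5}$$

Set $\eta_0=\rho/(32C)$, with $C$ from Lemma 7(b). For large $N$, that lemma shows that along the whole path
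$$K\le\rho/8+2C\eta+2C_HN^{-1/4}\le\rho/4 .\tag{6}$$

By Lemma 5(b), $g^0$ vanishes only on $Z$. So there is $\nu>0$ with $\|g^0\|\ge\nu$ on the compact set $\{K\le\rho/4,\ |F^0|\ge\mu\}$. Fix $a_*>4\eta/\nu^2$.

We claim that if $b=0$ or $a=a_*$, then $y_0\notin\partial B^-$ and $y_3\notin\partial B^+$. Otherwise, by Step 1 and (6), we would have $|F^0|\ge\mu$ throughout the first or the third segment.

- If $b=0$, then $F^0$ is non-increasing along the whole path, from a value $\le0$ to a value $\ge0$. It is therefore identically zero, a contradiction.
- If $a=a_*$, then by Lemma 7(a) the drop on that segment is at least $a_*\nu^2/2>2\eta$. This contradicts (5).

**Step 3: counting mod 2.** Let $\operatorname{ev}:U\to Q$ transport the frame $p_0$ horizontally along its ray to $r=1$. Fix a frame $q\in Q$ over $(1,z)$, and define
$$\Psi_{a,b}:B^-\to U\times Q,\qquad \Psi_{a,b}(y_0)=\big(y_3,\ \operatorname{ev}(\psi_b(y_1))\big).$$
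The submanifold $M=B^+\times\{q\}$ has codimension $\operatorname{rank}E^-+\dim Q=\dim B^-$. The map $\Psi_{0,0}(y)=(y,\operatorname{ev}(y))$ meets $M$ exactly once, and transversally. Indeed, $B^-$ and $B^+$ meet transversally along $Q$, and $\operatorname{ev}|_Q$ is the identity.

Move $(a,b)$ along straight lines from $(0,0)$ to $(a_*,0)$ and then to $(a_*,T)$. By Step 2, during this homotopy the image of $\partial B^-$ avoids $\overline M$, and the image of the compact manifold $B^-$ avoids $\overline M\setminus M$. The mod 2 intersection number with $M$ is therefore constant. (As usual, continuous maps are handled by smooth approximation.)

Hence $\Psi_{a_*,T}$ meets $M$. The middle segment of the corresponding path is the required trajectory. ∎

*Proof of Proposition 3.* Take $\eta_0$ from Lemma 8. Suppose that no two 1-periodic orbits have different actions in $[-\eta,\eta]$, and fix $z\in\Sigma$. For each large $N$ take the trajectory given by Lemma 8. By Lemma 7(a),
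$$\int_{-T}^{T}\|g\|^2\,ds\le4\eta .$$
Since $T\to\infty$, we can choose times $s_-\in[-T,0]$ and $s_+\in[1,T]$ at which $\|g\|\to0$ as $N\to\infty$.

By Lemma 6, along a subsequence both $F(\mathbf p(s_-))$ and $F(\mathbf p(s_+))$ converge to actions of 1-periodic orbits. The two limits lie in $[-\eta,\eta]$, so they are equal. Hence
$$\int_0^1\|g\|^2\,ds\le2\big(F(\mathbf p(s_-))-F(\mathbf p(s_+))\big)\longrightarrow0 .$$
So there are times $s_0\in[0,1]$ at which $\|g\|\to0$, and
$$\operatorname{dist}\big(x_0(s_0),x_0(0)\big)\le\int_0^1\|g\|\,ds\longrightarrow0 .$$
Apply Lemma 6 to the polygons $\mathbf p(s_0)$. It gives a 1-periodic orbit that starts on $(0,\infty)\times\{z\}$ and has action in $[-\eta,\eta]$. ∎

This completes the proofs of Theorem 1 and Corollary 2.

## References

These are cited for context and credit. The proof uses no result from them.

[AB] A. Abbondandolo and G. Benedetti, *On the local systolic optimality of Zoll contact forms*, Geom. Funct. Anal. 33 (2023), 299–363.

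[AGH] P. Albers, J. Gutt and D. Hein, *Periodic Reeb orbits on prequantization bundles*, J. Mod. Dyn. 12 (2018); arXiv:1612.02205.

[AH] P. Albers and D. Hein, *Cuplength estimates in Morse cohomology*, J. Topol. Anal. 8 (2016); arXiv:1310.5080.

[C] M. Chaperon, *Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens*, C. R. Acad. Sci. Paris Sér. I 298 (1984), 293–296.

[HZ] H. Hofer and E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.

[K] E. Kerman, *Rigid constellations of closed Reeb orbits*, Compos. Math. 153 (2017); arXiv:1612.01073.

[NS] D. Nadler and V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

[S] T. Stalljohann, *Periodic orbits for perturbations of Zoll contact forms*, arXiv:2608.17578 (2026).
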